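# An Exact Spin–Charge Inequality for Classifying Snapshots of Doped Antiferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural networks have ranked geometric strings above a π-flux resonating valence bond (RVB) state as a description of lightly doped Hubbard snapshots. That ranking is statistical and concerns one RVB state. We derive an analytic ranking that covers all Gutzwiller-projected Fermi gases at once. In every such state, for any hopping, flux, temperature and doping, a cross ratio of two-site probabilities is at most one: spin correlations force holes to antibunch at the same distance. Geometric string theory violates this bound on every antiferromagnetically correlated pair of sites. We prove that the square-lattice $t$-$J$ model also violates it at every positive temperature, for sufficiently distant sites and low doping. Its cross ratio is then closer to the string value than to that of any projected Fermi gas. With postselection this holds at every doping. In mixed dimensions, neighboring sites violate the bound at every doping without postselection.

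*Introduction.*—A quantum gas microscope samples the occupation numbers of a many-body state, so theories of the doped Hubbard model can be tested image by image. Bohrdt *et al.* [1] trained a convolutional network on geometric strings [2,3] and on a doped π-flux RVB state [4]. It assigned about 60% of the experimental images at low doping to strings, and the preference lasted up to roughly 15% doping. Later work identified fourth-order correlators as the features that separate the two simulated data sets [5]. Measured three-point correlators disfavor the π-flux and uniform RVB states at low doping [6]. However, once the flux and effective temperature are optimized, RVB states recover much of the measured spin and hole correlations [7]. These comparisons are numerical and involve a few RVB parameters. They leave open whether a better parton Hamiltonian would reverse the ranking.

Here we replace the network by a fixed function of two sites and prove a ranking that no choice of parton hopping can reverse. The tools are stable polynomials [8–10] and reflection positivity [11]. The closest earlier result is due to Petrica [12], who applied zero-free polynomials to Gutzwiller projection. That work bounds the spin correlations of undoped projected states by the weight of charge defects before projection. Our inequality concerns the real holes of a doped state, and every quantity in it can be read from snapshots.

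*Physical system.*—We use the strong-coupling form of the Hubbard model, with double occupancy excluded:

$$
H=-J\sum_{\langle xy\rangle}P_{xy}+K,\qquad P_{xy}=\tfrac14 n_xn_y-\mathbf S_x\cdot\mathbf S_y . \tag{1}
$$

Here $J>0$, and $K$ contains nearest-neighbor hopping $t>0$, with or without the usual three-site terms. We set $v=4t+6J$ if these terms are included and $v=4t$ otherwise. The lattice is an $L_x\times L_y$ torus with even sides of length at least 4. The state is proportional to $z^{N_h}e^{-\beta H}$, where $N_h$ counts holes and the fugacity $z$ fixes the doping $\delta$.

A snapshot assigns $0$, $\uparrow$ or $\downarrow$ to each site. Let $h_i$ indicate a hole, let $m_i=2S_i^z$, and define

$$
C_{ij}=\langle m_im_j\rangle,\qquad g_{ij}=\frac{\langle h_ih_j\rangle}{\langle h_i\rangle\langle h_j\rangle}.
$$

For $i\ne j$, let $p(a,b)$ be the probability of finding $a$ at $i$ and $b$ at $j$. Our classifier is the cross ratio

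$$
R=\frac{p(0,0)\,p(\uparrow,\downarrow)}{p(\uparrow,0)\,p(0,\downarrow)} . \tag{2}
$$

We write $R^\circ$ for the same ratio among snapshots with no hole outside $\{i,j\}$.

*Projected Fermi gases.*—By an RVB state we mean

$$
\rho\propto P_G\,e^{-H_{\rm MF}/T_{\rm MF}}P_G,\qquad H_{\rm MF}=\sum_{\alpha,\alpha'}M_{\alpha\alpha'}f_\alpha^\dagger f_{\alpha'} .
$$

The projector $P_G$ removes double occupancy, and $M$ is an arbitrary Hermitian matrix on the modes $\alpha=(x,\sigma)$. The particle number may fluctuate or be fixed. If $M$ conserves $S^z$, the numbers of both species may be fixed. Limits such as $T_{\rm MF}\to0$ are included. This class contains the RVB states of Refs. [1,3,5–7]. It does not contain states with BCS pairing.

**Theorem 1.** *In every RVB state, for all $i\ne j$ and all spins $\sigma,\sigma'$,*

$$
p(0,0)\,p(\sigma,\sigma')\le p(\sigma,0)\,p(0,\sigma'). \tag{3}
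$$

*The inequality survives conditioning on any set of other sites being occupied. Hence $R\le1$ and $R^\circ\le1$ whenever they are defined. If the snapshot distribution is symmetric under a global spin flip, then*

$$
g_{ij}\le\frac1{1+|C_{ij}|}. \tag{4}
$$

All proofs are in the Supplementary Material. Equation (4) says that an RVB state cannot have spin correlations without suppressing hole pairs at the same distance. Fitting it to a measured $C_{ij}$, as in Refs. [1,7], therefore caps $g_{ij}$. The bound is attained already on two sites.

*Geometric string theory.*—We model the sampling of Refs. [1,5] as follows. Start from an undoped snapshot with a spin-flip-symmetric distribution. Turn each site independently into a hole with probability $\delta$, and label the holes in random order. Each hole draws a sequence of nearest-neighbor steps with mean length $\bar\ell<\infty$, independently of all positions, spins and other strings. The holes then execute their strings in turn. A step exchanges the contents of two sites, also when both are holes.

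Holes in this theory are uncorrelated by design [3]. Together with Theorem 1, this separates the two theories exactly.

**Theorem 2.** *For any string distribution and any $0<\delta<1$,*

$$
g_{ij}=1,\qquad R=1-\frac{C_{ij}}{(1-\delta)^2},\qquad R^\circ=1-C^0_{ij},
$$

*where $C^0$ is the undoped spin correlation. Moreover, $|C_{ij}-C^0_{ij}|\le4\delta(1+\bar\ell)$.*

Thus string snapshots have $R>1$ on every antiferromagnetically correlated pair. When holes are resolved, two-site data suffice to distinguish strings from the whole RVB class.

*Classifying snapshots.*—The cross ratio can be measured by a vote. Take two independent snapshots and look at sites $i$ and $j$. Vote "string" if the first shows $(0,0)$ and the second $(\uparrow,\downarrow)$. Vote "RVB" if the first shows $(\uparrow,0)$ and the second $(0,\downarrow)$. Otherwise abstain. The expected fraction of string votes is $R/(1+R)$.

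After $n$ votes, reject the RVB class if the string votes exceed $n/2+\sqrt{n\ln(1/\alpha)/2}$. By Hoeffding's inequality, every RVB state is rejected with probability at most $\alpha$. A state with $R\ge1+\epsilon$ is rejected with probability at least $1-\alpha$ once $n\ge8(1+2/\epsilon)^2\ln(1/\alpha)$. For string data with $C_{ij}<0$, each pair of snapshots yields a vote with probability at least $\delta^2(1-\delta)^2/2$. The test needs no training, and its cost does not grow with system size.

*Sorting the microscopic model into theory categories.*—We now determine how the snapshots of Eq. (1) vote. For odd $r=2k+1\ge3$, define

$$
c_r=\Big(\frac{\beta J}4\Big)^re^{-(3r+4)\beta J},\qquad
\varepsilon_r=3e^{8\beta J+2\beta v}\frac{(2\beta v)^k}{k!}. \tag{5}
$$

Because of the factorial, $\varepsilon_r\le c_r/8$ for all sufficiently large $r$, whatever the values of $\beta$, $t$ and $J$.

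**Theorem 3.** *Fix $0<\beta<\infty$ and an odd $r$ with $\varepsilon_r\le c_r/8$. Let $L_x\ge2r$, and let $i,j$ be at distance $r$ along the $x$ axis. Build the string theory on the undoped Gibbs state, and put $\gamma=-C^0_{ij}$. Then $\gamma\ge c_r$, and the following hold.*

*(a) At every doping $0<\delta<1$,*

$$
R^\circ_{tJ}\ge1+\tfrac34\gamma,\qquad R^\circ_{\rm str}=1+\gamma .
$$

*(b) There is $\delta_0>0$ such that, for $0<\delta\le\delta_0$,*

$$
R_{tJ}\ge1+\tfrac23\gamma,\qquad 1<R_{\rm str}\le1+\tfrac54\gamma .
$$

*(c) At fixed $L_y$, one can choose $\delta_0$ independently of $L_x$. On square tori, one can choose it independently of size whenever the undoped model on $\mathbb Z^2$ has a unique translation-invariant equilibrium (KMS) state. This holds for $\beta J$ below an absolute constant, with $t$ arbitrary.*

*Consequently, in the range of (b), every RVB state satisfies*

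$$
|R_{tJ}-R_{\rm str}|<|R_{tJ}-R_{\rm RVB}|, \tag{6}
$$

*and the same inequality for $R^\circ$ holds at every doping.*

The mechanism is a mismatch of ranges. Spin correlations decay at most exponentially. Holes at mirror-image positions can antibunch only if one of them travels to the mirror plane, and the weight of such paths decays factorially. An RVB state cannot separate these two ranges.

If holes cannot cross the mirror plane at all, neither large distance nor low doping is needed. This is the case in the mixed-dimensional $t$-$J$ model [13], where $K$ acts only within columns while exchange acts in both directions.

**Theorem 4.** *In the mixed-dimensional model, neighboring sites in adjacent columns satisfy $C_{ij}<0$, $g_{ij}\ge1$ and $R\ge1+|C_{ij}|$. This holds for every size, every positive temperature and every $0<\delta<1$.*

Hole bunching across rungs has been observed in mixed-dimensional ladders [14]. By Theorem 1, no RVB state as defined here has this property.

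*Summary and Outlook.*—We have obtained an exact counterpart of the ranking in Ref. [1]. It uses an explicit observable, applies to all unpaired RVB states simultaneously, and is derived from the Hamiltonian at every positive temperature. In particular, optimizing the parton Hamiltonian cannot make a projected Fermi gas reproduce the lightly doped $t$-$J$ model.

The result has limits. It concerns the strong-coupling model, uses no experimental data, and does not locate the crossover near 15% doping. At experimental parameters, the distance guaranteed by Eq. (5) is far larger than present samples. Holes antibunch at the short distances measured in Ref. [3], and we do not claim that those data violate Eq. (3). In the infinite plane at low temperature, part (c) is conditional on uniqueness of the undoped state. Finally, $R$ tests how hole correlations compare with spin correlations. It does not test the shape of the strings, and strings of length zero also satisfy Eq. (6).

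The shortest distance at which the square-lattice model violates Eq. (3) could be measured with spin- and charge-resolved imaging. It would also be useful to find a comparable inequality for paired RVB states.

---

## Supplementary Material

### RVB snapshots

We prove Theorem 1. Call a polynomial *stable* if it vanishes identically or has no zero with all variables in the open upper half-plane. Products of stable polynomials are stable. The following operations also preserve stability [9, Lemma 2.4]:

- scaling a variable by a positive factor, or identifying two variables;
- differentiating, or fixing a variable at a real value;
- replacing $f(u)$ by $u^df(-1/u)$, where $f$ has degree at most $d$ in $u$.

*Before projection.* Put $Q=e^{-M/T_{\rm MF}}>0$. The weight of an occupied set of modes $A$ is the principal minor $\det Q_A$. With $D=\mathrm{diag}(x_\alpha)$ and $N$ sites,

$$
\sum_A y^{2N-|A|}\det Q_A\prod_{\alpha\in A}x_\alpha=\det Q\,\det(yQ^{-1}+D).
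$$

If $y$ and all $x_\alpha$ lie in the upper half-plane, the last matrix has positive definite imaginary part and is invertible. The polynomial is therefore stable, as is well known [8].

Setting $y=1$ gives the grand-canonical generating function. Differentiating in $y$ and then setting $y=0$ gives any fixed particle number. A product of two such polynomials gives fixed numbers of both species. All are stable.

*Projection.* At each site $l\ne i,j$, set $x_{l\uparrow}=x_{l\downarrow}=u_l$. Set $x_{i\sigma}=u_i$ and $x_{j\sigma'}=u_j$, and set the other two variables at $i$ and $j$ to zero. Projection now deletes each term containing some $u_l^2$.

This deletion preserves stability [10]. Indeed, if $a+bu+cu^2$ is stable, with coefficients depending on the other variables, then so are, in turn,

$$
au^2-bu+c,\qquad 2au-b,\qquad au-b,\qquad -(a+bu).
$$

The steps are inversion, differentiation, rescaling and inversion.

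*Two sites.* For each $l\neq i,j$, either set $u_l=1$ to sum over that site, or differentiate in $u_l$ to condition on its being occupied. Up to normalization, the resulting stable polynomial is

$$
a+bu_i+cu_j+du_iu_j,\qquad (a,b,c,d)=\big(p(0,0),p(\sigma,0),p(0,\sigma'),p(\sigma,\sigma')\big).
$$

Suppose $ad>bc$. For $\operatorname{Im}u_i>0$, the root $u_j=-(a+bu_i)/(c+du_i)$ has

$$
\operatorname{Im}u_j=\frac{(ad-bc)\operatorname{Im}u_i}{|c+du_i|^2}>0 .
$$

This contradicts stability and proves Eq. (3). The inequality passes to limits of states.

Let $p_{hh},p_{ho},p_{oh},p_{oo}$ be the joint probabilities of holes ($h$) and occupied sites ($o$). Spin-flip symmetry gives

$$
p(\sigma,0)=\tfrac12p_{oh},\qquad p(0,\sigma')=\tfrac12p_{ho},\qquad p(\sigma,\sigma')=\tfrac14(p_{oo}+\sigma\sigma'C_{ij}), \tag{S1}
$$

with $\sigma,\sigma'=\pm1$. Hence $p_{hh}(p_{oo}+|C_{ij}|)\le p_{ho}p_{oh}$. The identity $p_{ho}p_{oh}-p_{hh}p_{oo}=\langle h_i\rangle\langle h_j\rangle-p_{hh}$ then gives Eq. (4). ∎

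On two sites with spin-independent hopping, the two species factorize and $C_{ij}\le0$. Equation (3) for opposite spins, and Eq. (4), are then equalities.

### String snapshots

We prove Theorem 2. Condition on the number of holes and on all strings. The labeled hole positions are initially uniform on tuples of distinct sites. Each step is a bijection of these tuples, since the opposite step of the same hole undoes it. The final positions are therefore uniform too, so the final hole indicators are independent with mean $\delta$.

The procedure commutes with the global spin flip. Equation (S1) thus gives the formula for $R$.

Under postselection, the weights of $(0,0)$, $(\uparrow,0)$ and $(0,\downarrow)$ are proportional to $\delta^2$, $\delta(1-\delta)/2$ and $\delta(1-\delta)/2$. The outcome $(\uparrow,\downarrow)$ occurs only when no hole was inserted, and has weight $(1-\delta)^2(1-C^0_{ij})/4$. This gives $R^\circ$.

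Each insertion or step touches at most one new site. By translation invariance of the procedure, a given site is touched with probability at most $\delta(1+\bar\ell)$. The product $m_im_j$ changes only if $i$ or $j$ is touched, and then by at most 2. The last bound follows. ∎

### Reflection positivity

The method is that of Ref. [11]. Its connection with attraction between mirror images is known [15], as is the Casimir attraction of static holes in spin-wave theory [16].

Cut the torus into two equal halves along two lines parallel to the $y$ axis that bisect bonds. Let $H'$ be $H$ without the terms of $K$ whose support meets both halves. Order the fermion modes of the left half first, and those of the right half in mirror order. Every term of $H'$ is a sum of products of parity-even operators on the two halves, so no fermionic signs connect them.

Rotate all right-hand spins by $\pi$ about the spin $y$ axis. This leaves the Hamiltonian of the right half unchanged and turns $H'$ into

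$$
\tilde H=H_L\otimes1+1\otimes H_L-J\sum_aB_a\otimes B_a .
$$

The $B_a$ run over $S^x$, $iS^y$, $S^z$ and $n/2$ on the boundary sites. They and $H_L$ are real matrices. The fugacity can be included in $H_L$.

For real operators $A,A'$, expanding in the coupling gives

$$
\operatorname{Tr}\big[(A\otimes A')e^{-\beta\tilde H}\big]
=\sum_nJ^n\sum_{a_1,\dots,a_n}\int ds\,\operatorname{Tr}(AW)\operatorname{Tr}(A'W), \tag{S2}
$$

where $W=e^{-s_0H_L}B_{a_1}e^{-s_1H_L}\cdots B_{a_n}e^{-s_nH_L}$ and the times $s_l\ge0$ sum to $\beta$. All traces are real, so this bilinear form is positive semidefinite.

*Proof of Theorem 4.* Place the cut between $i$ and $j$. Here $H'=H$. Applying Eq. (S2) to $h_i$ and $1-h_i$ gives $p_{hh}p_{oo}\ge p_{ho}p_{oh}$, which is $g_{ij}\ge1$.

For $A=A'=m_i$, the left side of Eq. (S2) is $-C_{ij}$ times the partition function. The term with $n=1$ and $B_a=S_i^z$ is strictly positive, because $\operatorname{Tr}(m_ie^{-sH_L}m_ie^{-(\beta-s)H_L})>0$. Hence $C_{ij}<0$. Equation (S1) now gives

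$$
R=\frac{p_{hh}(p_{oo}+|C_{ij}|)}{p_{ho}p_{oh}}\ge1+|C_{ij}|.\qquad∎
$$

### Distinguishing theories

We prove Theorem 3. For a set $X$ of holes, let $H_J(X)$ be the exchange Hamiltonian on the remaining spins. Put $Z(X)=\operatorname{Tr}e^{-\beta H_J(X)}$ and $Z_0=Z(\varnothing)$. If $b(X)$ bonds touch $X$, then $0\le P_{xy}\le1$ implies

$$
e^{-\beta Jb(X)}Z_0\le2^{|X|}Z(X)\le Z_0 . \tag{S3}
$$

#### Spin correlations

Without holes, $e^{-\beta H}$ expands with positive coefficients in products of singlet projectors. We use the loop rule for bipartite lattices [17]. A product of $n$ projectors has trace $2^{\lambda-n}$, where $\lambda$ is its number of loops. Inserting $m_im_j$ for sites on opposite sublattices multiplies this trace by $-1$ if they lie on the same loop, and by zero otherwise. Every term therefore contributes nonnegatively to $\gamma Z_0$.

Let $X$ be the straight path from $i$ to $j$. It has $r+1$ sites and $b(X)=3r+4$. Keep only products that contain each of its $r$ bonds exactly once and no other bond touching $X$. In each of the $r!$ orderings, the sites of the path form a single loop. The remaining projectors commute with those on the path and sum to $Z(X)$. Thus

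$$
\gamma Z_0\ge(\beta J)^r\,2^{1-r}Z(X).
$$

Equation (S3) gives $\gamma\ge c_r$.

#### Hole correlations

Let $\Pi_X$ project onto states whose hole set is exactly $X$. Define

$$
w(X)=\frac{\operatorname{Tr}(\Pi_Xe^{-\beta H})}{Z_0},\qquad w_1=w(\{i\}),\qquad w_2=w(\{i,j\}).
$$

Primes denote the same quantities for $H'$, with one cut midway between $i$ and $j$. Apply Eq. (S2) to the left-half projectors onto "no holes" and "exactly one hole, at $i$". This gives

$$
w_2'\ge(w_1')^2 . \tag{S4}
$$

The operator $K$ is a sum of *moves*. Each takes one hole between two specified sites and has support of diameter at most 2. A given hole has four hopping moves of norm $t$ and, if they are included, twelve three-site moves of norm $J/2$. These norms sum to $v$.

Expand $w(X)$ in $K$. A sequence of $n$ moves $K_1,\dots,K_n$ passes through hole sets $X_0,\dots,X_n$, with $X_0=X_n=X$. Hölder's inequality for Schatten norms and Eq. (S3) bound its trace by

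$$
\prod_{l=1}^n\|K_l\|\prod_{l=0}^nZ(X_l)^{s_l/\beta}\le2^{-|X|}Z_0\prod_{l=1}^n\|K_l\| .
$$

The time integral has volume $\beta^n/n!$. The absolute values of all contributions to $w(X)$ of order $n$ therefore sum to at most

$$
2^{-|X|}\frac{(|X|\beta v)^n}{n!}. \tag{S5}
$$

In particular, $w(X)\le e^{2\beta v}/4$ whenever $|X|=2$.

The expansions of $w$ and $w'$ differ only in sequences containing a move whose support meets both halves. Since $L_x\ge2r$, every site in such a support is at distance at least $k-1$ from $\{i,j\}$. Consider the sum of the distances of the holes from $\{i,j\}$. It starts and ends at zero and changes by at most 2 per move. It is at least $k-1$ just before and just after the crossing move. Such a sequence therefore has at least $k$ moves.

Put $\eta=e^{2\beta v}(2\beta v)^k/k!$, which bounds $\sum_{n\ge k}(2\beta v)^n/n!$. Equation (S5) yields

$$
|w_1-w_1'|\le\eta/2,\qquad |w_2-w_2'|\le\eta/4 .
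$$

Together with Eq. (S4), this gives $w_2\ge w_1^2-\eta w_1-\eta/4$.

Every move changes the hole set. Jensen's inequality in an eigenbasis of $H_J(\{i\})$ therefore gives $w_1\ge Z(\{i\})/Z_0\ge e^{-4\beta J}/2$. Hence

$$
\frac{w_2}{w_1^2}\ge1-\eta\big(2e^{4\beta J}+e^{8\beta J}\big)\ge1-\varepsilon_r . \tag{S6}
$$

#### Finite systems

Under postselection, the outcomes $(0,0)$, $(\uparrow,0)$, $(0,\downarrow)$ and $(\uparrow,\downarrow)$ have weights $z^2w_2$, $zw_1/2$, $zw_1/2$ and $(1+\gamma)/4$. The fugacity cancels in the cross ratio. Since $\gamma\le1$ and $\varepsilon_r\le\gamma/8$,

$$
R^\circ_{tJ}=\frac{w_2}{w_1^2}(1+\gamma)\ge(1-\varepsilon_r)(1+\gamma)\ge1+\tfrac34\gamma .
$$

With Theorem 2, this proves (a).

On a finite torus, $R_{tJ}\to R^\circ_{tJ}$ as $\delta\to0$. By Theorem 2, $R_{\rm str}-(1+\gamma)\to0$ uniformly in system size. This proves (b).

For Eq. (6), it suffices to show $|R_{tJ}-R_{\rm str}|<R_{tJ}-1$, since $R_{\rm RVB}\le1$. This is immediate if $R_{\rm str}\le R_{tJ}$. Otherwise the difference is at most $7\gamma/12<2\gamma/3$. The same argument applies to $R^\circ$.

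#### Large systems

It remains to prove (c). A finite-range spin system on a cylinder has a unique KMS state at every positive temperature [18]. On $\mathbb Z^2$, uniqueness holds for sufficiently small $\beta J$ [19, Prop. 6.2.45]. In all cases covered by (c), the undoped model thus has a single translation-invariant KMS state $\omega$.

If no uniform $\delta_0$ existed, there would be a sequence with $L_x\to\infty$ and $\delta\to0$ along which $R_{tJ}<1+2\gamma/3$. We compare it with the undoped sequence on the same tori.

*Both sequences converge to $\omega$.* Any limit point is translation invariant and has no holes, so it is determined by its values on spin operators. For a local spin operator $B$, the finite-volume states obey the energy–entropy inequality

$$
\beta\langle B^\dagger[H,B]\rangle\ge\langle B^\dagger B\rangle\ln\frac{\langle B^\dagger B\rangle}{\langle BB^\dagger\rangle}.
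$$

It passes to the limit, where the terms of $K$ vanish. These inequalities characterize KMS states [19, Thm. 5.3.15], so the limit is $\omega$. In particular, $\gamma\to\gamma_\infty\ge c_r$, and $4p(\uparrow,\downarrow)\to1+\gamma_\infty$.

*Hole weights as spectral integrals.* For $X=\{i\}$ or $\{i,j\}$, let $A=\prod_{x\in X}c_{x\uparrow}$, with projected annihilation operators. Then $AA^\dagger=\prod_{x\in X}h_x$. In a joint eigenbasis of $H$ and $N_h$, with Gibbs probabilities $\rho_a$, define the measure

$$
d\mu_X(E)=\sum_{a,b}\rho_a\,|\langle b|A|a\rangle|^2\,\delta(E-E_b+E_a)\,dE .
$$

For any set $Y$, put $\nu_Y=z^{-|Y|}\langle\prod_{y\in Y}h_y\rangle$. Every contributing term has $\rho_b=z^{|X|}e^{-\beta(E_b-E_a)}\rho_a$. Therefore

$$
\int e^{-\beta E}d\mu_X=\nu_X,\qquad
\int E^2e^{-\beta E}d\mu_X=\frac{\langle[H,A][H,A]^\dagger\rangle}{z^{|X|}}\le\kappa\sum_Y\nu_Y . \tag{S7}
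$$

The sum runs over sets $Y$ of size $|X|$ within distance 2 of $X$, and $\kappa$ is a size-independent bound on $\|[H,A]\|^2$. The inequality holds because $[H,A]$ creates $|X|$ holes in this neighborhood. Taking $z\to0$ shows that Eq. (S7) also holds for the undoped state, with $\nu_Y=w(Y)$.

The Fourier transform of $\mu_X$ is the real-time correlator $\langle A^\dagger A(s)\rangle$. By the Lieb–Robinson bound [20], $A(s)$ converges in norm to its infinite-volume evolution. The correlator thus has the same continuous limit along both sequences. Hence $\mu_X$ converges weakly to the same measure $\mu_X^\infty$ along both.

*Passing to the limit.* Put $I_{|X|}=\int e^{-\beta E}d\mu_X^\infty$. Weak convergence gives $\liminf\nu_X\ge I_{|X|}$ along either sequence.

Let $0\le\chi\le1$ be continuous, compactly supported, and equal to one on $[-E_0,E_0]$. Equation (S7) gives

$$
\nu_X\le\int\chi\,e^{-\beta E}d\mu_X+\frac\kappa{E_0^2}\sum_Y\nu_Y . \tag{S8}
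$$

For $|X|=1$, the sum has at most 13 terms, all equal to $\nu_X$. For large $E_0$ it can be moved to the left, which shows that $\nu_X$ stays bounded. Taking the limit along the sequence and then $E_0\to\infty$ gives $\nu_{\{i\}}\to I_1<\infty$ along both sequences. The lower bound on $w_1$ gives $I_1>0$.

For $|X|=2$ and the undoped sequence, Eq. (S5) bounds the sum uniformly. The same limits give $\limsup w_2\le I_2$. Equation (S6) then implies $I_2\ge(1-\varepsilon_r)I_1^2$. Along the doped sequence,

$$
\liminf g_{ij}=\liminf\frac{\nu_{\{i,j\}}}{\nu_{\{i\}}^2}\ge\frac{I_2}{I_1^2}\ge1-\varepsilon_r .
$$

Finally, $p(\uparrow,0)\le\delta/2$ and $p(0,\downarrow)\le\delta/2$ imply $R_{tJ}\ge4g_{ij}\,p(\uparrow,\downarrow)$. Thus

$$
\liminf R_{tJ}\ge(1-\varepsilon_r)(1+\gamma_\infty)\ge1+\tfrac34\gamma_\infty ,
$$

which contradicts the choice of sequence. ∎

### Doublon–hole pairs

Reference [1] adds neighboring doublon–hole pairs to its RVB snapshots after sampling. Theorem 1 applies before this step. Suppose the pairs are added in a fixed number of layers of disjoint bonds, each with a known probability below one. Every bond update is then a triangular stochastic matrix with nonzero diagonal, so it can be inverted on that bond. The probabilities in Eq. (3) become known linear combinations of local probabilities of the dressed snapshots. The dressed theory can therefore be tested as well, provided that holes, doublons and both spins are resolved.

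## References

[1] A. Bohrdt *et al.*, Nat. Phys. **15**, 921 (2019); arXiv:1811.12425.

[2] F. Grusdt *et al.*, Phys. Rev. X **8**, 011046 (2018).

[3] C. S. Chiu *et al.*, Science **365**, 251 (2019).

[4] P. W. Anderson, Science **235**, 1196 (1987); J. B. Marston and I. Affleck, Phys. Rev. B **39**, 11538 (1989).

[5] C. Miles *et al.*, Nat. Commun. **12**, 3905 (2021).

[6] J. Koepsell *et al.*, Science **374**, 82 (2021).

[7] C. Reinmoser *et al.*, arXiv:2506.11227.

[8] J. Borcea, P. Brändén and T. M. Liggett, J. Amer. Math. Soc. **22**, 521 (2009).

[9] D. G. Wagner, Bull. Amer. Math. Soc. **48**, 53 (2011).

[10] J. Borcea and P. Brändén, Comm. Pure Appl. Math. **62**, 1595 (2009).

[11] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978); J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[12] G. Petrica, arXiv:2612.24724.

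[13] F. Grusdt, Z. Zhu, T. Shi and E. Demler, SciPost Phys. **5**, 057 (2018).

[14] S. Hirthe *et al.*, Nature **613**, 463 (2023).

[15] C. P. Bachas, J. Phys. A **40**, 9089 (2007).

[16] L. P. Pryadko, S. Kivelson and D. W. Hone, Phys. Rev. Lett. **80**, 5651 (1998).

[17] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994).

[18] H. Araki, Commun. Math. Phys. **44**, 1 (1975).

[19] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed. (Springer, 1997).

[20] B. Nachtergaele, R. Sims and A. Young, Contemp. Math. **717**, 93 (2018).
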